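\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\title{A short proof of rigidity for $v_1$-local $G$-equivariant stable homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\incl}{incl}
\DeclareMathOperator{\pinch}{pinch}
\DeclareMathOperator{\Top}{Top}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\FFF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\SpG}{\Sp_G}
\newcommand{\LSpG}{L_{v_1}\Sp_G}
\newcommand{\RHom}{\mathbf{R}\Hom}
\newcommand{\EF}{\widetilde{E}\FF}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
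\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Patchkoria and Roitzheim that, for a finite group $G$ and at the prime $2$, the $v_1$-local $G$-equivariant stable homotopy category has a unique $G$-equivariant model. Geometric fixed points reduce the theorem to a statement about non-equivariant ring spectra, which we prove using Mahowald's four-cell complex $Y$ and the low-dimensional homotopy of the $K$-local sphere. The argument needs no Toda brackets, no spectral sequences and no induction over subgroups. It also shows that the hypothesis on restrictions, conjugations and transfers in the original theorem can be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

\setcounter{section}{1}

Passing from a stable model category to its triangulated homotopy category usually loses information. When the model can nevertheless be recovered up to Quillen equivalence, the homotopy category is called \emph{rigid}. Schwede proved that the stable homotopy category is rigid, first at the prime $2$ \cite{Sch01} and then integrally \cite{Sch07}. At the prime $2$, Roitzheim proved the same for $K$-local spectra \cite{Roi07}, and Ishak for $K(1)$-local spectra \cite{Ish}.

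For a finite group $G$ one asks instead for uniqueness among $G$-equivariant models. Patchkoria established this for $2$-local $G$-spectra \cite{P16}. Patchkoria and Roitzheim \cite[Theorem 1.1]{PR} then treated the category $\LSpG$, whose local objects are the $G$-spectra with $K$-local fixed points. They also showed that the analogous statement fails at primes $p\geq 5$ not dividing $|G|$. We give a new proof of their rigidity theorem, in the following slightly stronger form.

\begin{theorem}\label{maintheo}
Let $G$ be a finite group, and let $\LSpG$ be the $v_1$-local model category of orthogonal $G$-spectra at the prime $2$. Let $\C$ be a cofibrantly generated, proper, $G$-equivariant stable model category. Assume that there is a triangulated equivalence
\[
\Psi\colon \Ho(\LSpG)\lra \Ho(\C)
\]
such that
\[
\Psi(L_{v_1}\Sigma^\infty G/H_+)\cong G/H_+\wedge^{\mathbf L}\Psi(L_{v_1}S^0_G)
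\quad\text{for every } H\leq G.
\]
Then $\C$ and $\LSpG$ are connected by a zig-zag of $G$-$\Top_*$-Quillen equivalences.
\end{theorem}

In \cite{PR} these isomorphisms are also required to commute with restrictions, conjugations and transfers. We use only their existence.

The proof in \cite{PR} is the only earlier one known to us. It uses Toda brackets to follow the elements of $\Z[G]\otimes\pi_*L_1S^0$ through an exact functor up to degree $9$, and then runs two inductions over the subgroups of $G$. The first produces a Quillen functor by means of an equivariant Atiyah--Hirzebruch spectral sequence. The second shows that this functor is an equivalence, using the double coset formula, the tom Dieck splitting and the finiteness of the mod-$2$ $K$-theory of classifying spaces.

We replace all of this by the study of one object, the endomorphism $G$-spectrum
\[
R=\RHom(X,X),\qquad X=\Psi(L_{v_1}S^0_G).
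\]
The theorem follows formally once we know that the unit $S^0_G\to R$ is a $v_1$-localisation. This can be tested on the geometric fixed points $\Phi^HR$, and the test has two parts.

First, the homology theory represented by $\Phi^HR$ can be read off from the triangulated category $\Ho(\C)$ and its orbits. This is because $\Phi^H$ is computed by killing the orbits with smaller isotropy. The resulting problem involves no group at all.

Second, we solve that problem with the complex $Y=M\wedge C\eta$ in place of the mod-$2$ Moore spectrum $M$. The $v_1$-self map of $Y$ has degree $2$ rather than $8$, and each homotopy group of $L_1Y$ has order two. So there are only two classes to detect, and $\eta$ and $\nu$ suffice to detect them. We do not assume any earlier rigidity theorem, equivariant or not.

Several ingredients are borrowed. Building the Quillen functor from a single object goes back to Schwede and Shipley \cite{SS02}, and we quote its equivariant form from \cite{P16}. Detecting $\eta$ by the order of the identity of $M$, and $\nu$ by the relation $4\nu=\eta^3$, is Schwede's idea \cite{Sch01}, used $K$-locally in \cite{Roi07}. Composing an exact functor with inflation and geometric fixed points appears, with Weyl groups present, in \cite{P16,PR}, and \cite{PR} also separates rational from mod-$2$ information. The view of geometric fixed points as a localisation is that of Lewis and May \cite[II.9]{LMS}. The facts we quote about $Y$ are due to Davis and Mahowald \cite{DM81,Mah82}. Among them is the height one telescope theorem, which also underlies the description of $K$-local spectra used in \cite{Roi07,PR}.

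\bigskip
The paper is arranged as follows. Section \ref{prelim} fixes notation, and Section \ref{sec:localcat} describes the $v_1$-localisation. In Section \ref{sec:quillenfunctor} we set up the Quillen adjunction and compute the geometric fixed points of its right adjoint. Section \ref{sec:calculation} contains the non-equivariant calculation, and Section \ref{sec:quillenequivalence} combines the two.

\section{Background and conventions}\label{prelim}

We write $K$ and $KO$ for complex and real $K$-theory localised at $2$, and $L_1$ for Bousfield localisation at $K$. This localisation is smashing \cite[Section 4]{Bou79}: $L_1Z\cong Z\wedge L$, where
\[
L=L_1S^0 .
\]
Constructions in homotopy categories are always derived, and we omit $\Sigma^\infty$.

Let $\SpG$ be the stable model category of orthogonal $G$-spectra indexed on a complete universe \cite{ManMay}. A \emph{$G$-equivariant stable model category} is a model category compatibly enriched, tensored and cotensored over pointed $G$-spaces, on which $S^V\wedge-$ is a Quillen equivalence for every finite dimensional orthogonal representation $V$. As in \cite{PR}, cofibrant generation is meant in the sense of \cite[Definition 3.3.1]{P16}.

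We regard spectra as $G$-spectra through the inflation functor $\varepsilon^*$, which we usually suppress. We use the following standard facts; see \cite[Chapters II and III]{LMS}, \cite[V.4]{ManMay} and \cite[Section 2.5]{HHR}.

\begin{itemize}
\item[(E1)] The orbits $G/H_+$ are compact, dualisable generators of $\Ho(\SpG)$. The fixed point functor $(-)^H$ is right adjoint to $G/H_+\wedge\varepsilon^*(-)$, and $(Z\wedge\varepsilon^*B)^H\cong Z^H\wedge B$ for every spectrum $B$.

\item[(E2)] The geometric fixed point functors $\Phi^H\colon\Ho(\SpG)\to\Ho(\Sp)$ are exact, strong monoidal and preserve coproducts. They satisfy $\Phi^H\varepsilon^*\cong\mathrm{id}$ and $\Phi^H(G/J_+)\cong(G/J)^H_+$. A map is an isomorphism if every $\Phi^H$ takes it to one.

\item[(E3)] Fix $H\leq G$ and let $\FF$ be the family of subgroups of $G$ of order less than $|H|$. Its members inside $H$ are exactly the proper subgroups of $H$. In the exact triangle
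\[
E\FF_+\wedge Z\lra Z\lra \EF\wedge Z\lra \Sigma E\FF_+\wedge Z,
\]
the first term lies in the localising subcategory generated by the $G/J_+$ with $J\in\FF$, and $\pi_*^J(\EF\wedge Z)=0$ for $J\in\FF$. There is a natural isomorphism $\pi_*\Phi^HZ\cong\pi_*^H(\EF\wedge Z)$. The resulting map $\pi_*^HZ\to\pi_*\Phi^HZ$ is bijective whenever $\pi_*^JZ=0$ for all $J\in\FF$.
\end{itemize}

\section{$v_1$-local $G$-spectra}\label{sec:localcat}

Let $v_1^4\colon\Sigma^8M\to M$ be the Adams self map of the mod-$2$ Moore spectrum.

\begin{definition}
The model category $\LSpG$ is the stable left Bousfield localisation of $\SpG$ which inverts the odd primes and the maps $G/H_+\wedge v_1^4$ for $H\leq G$.
\end{definition}

By \cite[Theorem 4.8]{Bou79}, a $2$-local spectrum $B$ is $K$-local if and only if $v_1^4$ acts bijectively on $[M,B]_*$. So by adjunction a $G$-spectrum $T$ is $v_1$-local if and only if every $T^H$ is $K$-local. The next description is also found in \cite[Section 3]{PR}; we include a proof.

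\begin{lemma}\label{lem:smashing}
For every $G$-spectrum $Z$, the map $Z\to Z\wedge L$ is a $v_1$-localisation.
\end{lemma}

\begin{proof}
The fixed points $(Z\wedge L)^H\cong Z^H\wedge L$ are $K$-local, so $Z\wedge L$ is $v_1$-local. Now let $T$ be $v_1$-local. For $Z=G/H_+$, the map $[Z\wedge L,T]^G_*\to[Z,T]^G_*$ is the bijection $[L,T^H]_*\to[S^0,T^H]_*$. Since the orbits generate, it is bijective for all $Z$.
\end{proof}

We identify $\Ho(\LSpG)$ with the full subcategory $\T\subseteq\Ho(\SpG)$ of $v_1$-local objects. By the lemma, $\T$ is closed under coproducts and under smashing with arbitrary $G$-spectra.

\section{The Quillen functor}\label{sec:quillenfunctor}

We use a general replacement result, which involves no hypothesis on $\Ho(\C)$.

\begin{proposition}[{\cite[Proposition 3.1.2 and Section 3]{P16}}]\label{prop:spectral}
Every cofibrantly generated, proper, $G$-equivariant stable model category is $G$-$\Top_*$-Quillen equivalent to an $\SpG$-model category, namely its category of internal orthogonal $G$-spectra.
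\end{proposition}

Such an equivalence respects derived tensors with orbits. In proving Theorem \ref{maintheo} we may therefore assume that $\C$ is an $\SpG$-model category. A cofibrant representative $X$ of $\Psi(L)$ then gives a $G$-$\Top_*$-Quillen adjunction
\begin{equation}\label{eq:adjunction}
-\wedge X\colon\SpG\rightleftarrows\C:\Hom(X,-).
\end{equation}
Transporting the derived adjunction along $\Psi$ gives exact adjoint functors
\[
\FFF=\Psi^{-1}(-\wedge X)\colon\Ho(\SpG)\rightleftarrows\T:U=\RHom(X,\Psi(-)).
\]
The hypothesis of the theorem says that
\begin{equation}\label{eq:orbits}
\FFF(G/H_+)\cong G/H_+\wedge L\qquad\text{for all }H\leq G.
\end{equation}
Composition makes $R=\RHom(X,X)$ a monoid in $\Ho(\SpG)$. Let $e\colon S^0_G\to R$ be its unit.

\begin{lemma}\label{lem:adjoint}
\leavevmode
\begin{enumerate}
\item[(i)] There are isomorphisms $\pi_*^HU(T)\cong\pi_*^HT$, natural in $T\in\T$. In particular, $U$ preserves coproducts and reflects isomorphisms.
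\item[(ii)] There is a natural isomorphism $Z\wedge R\cong U\FFF(Z)$, under which the unit of the adjunction is $Z\wedge e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By adjunction, \eqref{eq:orbits} and Lemma \ref{lem:smashing},
\[
\pi_*^HU(T)\cong[\FFF(G/H_+),T]^G_*\cong[G/H_+\wedge L,T]^G_*\cong\pi_*^HT.
\]
This proves (i).

Part (ii) is the usual projection formula. The evaluation $R\wedge X\to X$ induces a transformation of exact functors
\[
\alpha_Z\colon Z\wedge R\lra\RHom(X,Z\wedge X)\cong U\FFF(Z),
\]
and $\alpha_Z\circ(Z\wedge e)$ is the unit of the adjunction. If $Z$ has a dual $DZ$, then $DZ\wedge-$ is left adjoint to $Z\wedge-$ on both $\Ho(\SpG)$ and $\Ho(\C)$. For every $G$-spectrum $W$, the map $\alpha_Z$ then induces the chain of bijections
\[
[W,Z\wedge R]^G\cong[DZ\wedge W,R]^G\cong[DZ\wedge W\wedge X,X]^{\C}\cong[W\wedge X,Z\wedge X]^{\C}.
\]
So $\alpha_Z$ is an isomorphism for the orbits. Its source and target preserve coproducts by (i), so it is an isomorphism for all $Z$.
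\end{proof}

The next lemma takes the place of the inductions over subgroups.

\begin{lemma}\label{lem:geometric}
For every $H\leq G$ there is an isomorphism
\[
\pi_*\Phi^HU(T)\cong\pi_*\Phi^HT,
\]
natural in $T\in\T$.
\end{lemma}

\begin{proof}
Let $\FF$ be as in (E3). For $J\in\FF$ the set $(G/J)^H$ is empty, so \eqref{eq:orbits} and Lemma \ref{lem:adjoint}(ii) give
\[
\Phi^HU(G/J_+\wedge L)\cong\Phi^H(G/J_+\wedge R)\cong(G/J)^H_+\wedge\Phi^HR=0.
\]
The functor $\Phi^HU(-\wedge L)$ is exact and preserves coproducts, so it vanishes on $E\FF_+\wedge T$. As $T\wedge L\cong T$, this says that $\Phi^HU(E\FF_+\wedge T)=0$. Hence
\[
\pi_*\Phi^HU(T)\cong\pi_*\Phi^HU(\EF\wedge T).
\]
By Lemma \ref{lem:adjoint}(i), we have $\pi_*^JU(\EF\wedge T)\cong\pi_*^J(\EF\wedge T)=0$ for $J\in\FF$. Using (E3) and Lemma \ref{lem:adjoint}(i) once more,
\[
\pi_*\Phi^HU(\EF\wedge T)\cong\pi_*^HU(\EF\wedge T)\cong\pi_*^H(\EF\wedge T)\cong\pi_*\Phi^HT.
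\]
All of these isomorphisms are natural in $T$.
\end{proof}

\section{The calculation}\label{sec:calculation}

No group appears in this section. We name the maps in three exact triangles:
\begin{gather*}
S^0\xrightarrow{\ 2\ }S^0\xrightarrow{\incl}M\xrightarrow{\pinch}S^1,\qquad
S^1\xrightarrow{\ \eta\ }S^0\xrightarrow{\ i\ }C\eta\xrightarrow{\ q\ }S^2,\\
C\eta\xrightarrow{\ 2\ }C\eta\xrightarrow{\ r\ }Y\lra\Sigma C\eta .
\end{gather*}
Thus $Y=M\wedge C\eta$, and $j=r\circ i\in\pi_0Y$ is its bottom cell. Let $\nu$ generate the $2$-primary part of $\pi_3S^0$. We use the classical relations \cite{Tod62}
\[
2\eta=0,\qquad 4\nu=\eta^3,\qquad \eta^4=0,\qquad 2\cdot\mathrm{id}_M=\incl\circ\,\eta\circ\pinch,
\]
and the following facts about $K$-localisation.

\begin{itemize}
\item[(K1)] The map $S^0\to L$ is a rational equivalence, and
\[
\begin{array}{c|c|c|c}
\pi_0L&\pi_1L&\pi_2L&\pi_3L\\ \hline
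\Z_{(2)}[y]/(2y,y^2)&\Z/2\{\eta,\eta y\}&\Z/2\{\eta^2\}&\Z/8\{\nu\}
\end{array}
\]
See \cite[Section 4]{Bou79} and \cite[Theorem 8.15]{Rav84}.

\item[(K2)] The spectrum $M\wedge L$ is the fibre of $\psi^3-1$ acting on $M\wedge KO$ \cite[Section 4]{Bou79}. Also $C\eta\wedge KO\simeq K$, by Wood's theorem.

\item[(K3)] There is a $K$-equivalence $v\colon\Sigma^2Y\to Y$ \cite{DM81}, and the map from $Y$ to the telescope $v^{-1}Y$ is a $K$-localisation \cite[Theorem 1.2]{Mah82}. See also the account in \cite[Section 1]{BBBCX}.
\end{itemize}

By (K1), the ring $\pi_0L$ is local. Its maximal ideal $\mm$ is the subgroup generated by $2\pi_0L$ and the torsion elements.

We first record three properties of $Y$. Part (ii) is well known; compare \cite[Section 4]{BGH}.

\begin{lemma}\label{lem:Y}
\leavevmode
\begin{enumerate}
\item[(i)] A map $f$ of $2$-local spectra is an equivalence if it is a rational equivalence and $Y\wedge f$ is an equivalence.
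\item[(ii)] $\pi_n(Y\wedge L)\cong\Z/2$ for every integer $n$.
\item[(iii)] A map $\Sigma^2Y\wedge L\to Y\wedge L$ which is non-zero on $\pi_2$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B$ be the cofibre of $f$. Since $C\eta\wedge M\wedge B=0$, the nilpotent element $\eta$ acts invertibly on $M\wedge B$, so $M\wedge B=0$. Hence $B$ is rational, and therefore zero.

(ii) The spectrum $Y\wedge KO\simeq M\wedge K$ has homotopy $\Z/2$ in even degrees and $0$ in odd degrees. The automorphism $\psi^3$ must act on these groups as the identity. The claim follows from the fibre sequence in (K2), smashed with $C\eta$.

(iii) Since $C\eta=\Sigma^{-2}\mathbb{CP}^2$, we have $K_1Y=0$, and $K_0Y=K_0(C\eta)/2$ is a two-dimensional vector space over $\Z/2$. Complex conjugation $\psi^{-1}$ acts on it non-trivially, by duality and the formula $\psi^{-1}(x)=-x+x^2$ in $K^0(\mathbb{CP}^2)=\Z_{(2)}[x]/(x^3)$. So $K_0Y$ has exactly one invariant line, and every non-zero invariant subspace contains it. This line is spanned by the Hurewicz image of the bottom cell $j$. In particular, $j$ generates $\pi_0(Y\wedge L)$.

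Compose the given map with the inverse of $v\wedge L$ and desuspend. We obtain a self map $g$ of $Y\wedge L$ which is non-zero on $\pi_0$, and which therefore fixes $j$. The kernel of $K_0(g)$ is an invariant subspace not containing the invariant line, so it is zero. Thus $g$ is a $K$-equivalence of $K$-local spectra, and hence an equivalence.
\end{proof}

\begin{proposition}\label{prop:maincalc}
Let $F\colon\Ho(\Sp)\to\Ho(\Sp)$ be an exact functor with $F(S^0)\cong L$, and let $A$ be a homotopy ring spectrum. Suppose that there is an isomorphism of abelian groups
\[
\pi_0(Z\wedge A)\cong\pi_0F(Z),
\]
natural in $Z$. Then the unit $u\colon S^0\to A$ is a $K$-localisation.
\end{proposition}

\begin{proof}
Replacing $Z$ by its shifts gives natural isomorphisms $\pi_n(Z\wedge A)\cong\pi_nF(Z)$ for all $n$. In particular $\pi_*A\cong\pi_*L$ additively, so $A$ is $2$-local.

The subgroup of $\pi_0A$ corresponding to $\mm$ is generated by $2\pi_0A$ and the torsion. It is therefore a proper ideal and does not contain $u$. So $u$ corresponds to a unit of $\pi_0L=[L,L]$, and we can choose the identification $F(S^0)=L$ so that $u$ corresponds to $1$.

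For finite $Z$ the spectrum $F(Z)$ is $K$-local, by exactness. A class $x\in\pi_nZ$ thus gives an element
\[
F(x)\in[\Sigma^nL,F(Z)]=\pi_nF(Z),
\]
and by naturality $F(x)$ corresponds to $x\wedge u\in\pi_n(Z\wedge A)$. We proceed in four steps.

\bigskip
\noindent\fbox{Step 1. $F(\eta)=c\eta$ for a unit $c\in\pi_0L$}
\medskip

Since $F$ is exact, there is an isomorphism $F(M)\cong M\wedge L$ compatible with $\incl$ and $\pinch$. Applying $F$ to the formula for $2\cdot\mathrm{id}_M$ shows that
\[
\incl\circ\,F(\eta)\circ\pinch=2\cdot\mathrm{id}=\incl\circ\,\eta\circ\pinch
\]
on $M\wedge L$. As $2\eta=0$, some class in $\pi_2(M\wedge L)$ is sent to $\eta$ by $\pinch$. Evaluating on this class gives $\incl_*(F(\eta)\eta)=\incl_*(\eta^2)$. The map $\incl_*$ is injective on $\pi_2L=\Z/2$, so $F(\eta)\eta=\eta^2$.

By (K1) we can write $F(\eta)=c\eta$ with $c\in\pi_0L$. Then $c\eta^2\neq0$. Since $\mm$ annihilates $\pi_2L$, the element $c$ is a unit.

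Taking the cone of $F(\eta)$, and then the cone of $2$, we obtain
\begin{equation}\label{eq:cones}
F(C\eta)\cong C\eta\wedge L\qquad\text{and}\qquad F(Y)\cong Y\wedge L.
\end{equation}
We also obtain
\begin{equation}\label{eq:nu}
4F(\nu)=F(\eta)^3=c^3\eta^3\neq0.
\end{equation}

\bigskip
\noindent\fbox{Step 2. $F(vj)\neq0$, and $F(v)$ is an equivalence}
\medskip

The long exact sequence for $C\eta$ shows that $\pi_1C\eta=0$ and that $q$ maps $\pi_2C\eta$ isomorphically onto $2\Z\subset\pi_2S^2$. Hence the class $vj\in\pi_2Y$ equals $rw$ for some $w\in\pi_2C\eta$. Now $vj$ is non-zero, since it is non-zero in $K$-homology. So $w$ is not divisible by $2$, and $qw=2m$ with $m$ odd.

Suppose that $F(vj)=0$. By exactness, $F(w)=2x$ for some $x\in\pi_2F(C\eta)$. The element $d=F(q)x\in\pi_0L$ satisfies $2d=2m$. Thus $d-m$ is torsion, and $d$ is a unit. But exactness also gives $F(\eta)d=0$, which contradicts Step 1.

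Therefore $F(v)F(j)=F(vj)\neq0$, so $F(v)$ is non-zero on $\pi_2$. By \eqref{eq:cones} and Lemma \ref{lem:Y}(iii), it is an equivalence.

\bigskip
\noindent\fbox{Step 3. $A$ is $K$-local}
\medskip

By Step 2 and naturality, $v\wedge A$ is an equivalence. Hence so is the map $Y\wedge A\to v^{-1}Y\wedge A$. By (K3), this says that $A\to L\wedge A$ becomes an equivalence after smashing with $Y$. It is also a rational equivalence, so it is an equivalence by Lemma \ref{lem:Y}(i).

It follows that $u$ extends to a map $f\colon L\to A$.

\bigskip
\noindent\fbox{Step 4. $f$ is an equivalence}
\medskip

Both $L$ and $A$ have rational homotopy $\mathbb{Q}$, concentrated in degree $0$, and $u$ is not torsion. So $f$ is a rational equivalence, and by Lemma \ref{lem:Y}(i) it remains to consider
\[
f_*\colon\pi_n(Y\wedge L)\lra\pi_n(Y\wedge A).
\]
Both groups have order two, by Lemma \ref{lem:Y}(ii) and \eqref{eq:cones}. The map $f_*$ commutes with $v$, which acts invertibly on both sides. It therefore suffices to show that $f_*$ is non-zero for $n=2$ and $n=3$.

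For $n=2$, it sends the image of $vj$ to $F(vj)$, which is non-zero by Step 2.

For $n=3$, consider the map
\[
f_*\colon P=\pi_3(C\eta\wedge L)\lra P'=\pi_3(C\eta\wedge A).
\]
The groups $P$ and $P'$ are abstractly isomorphic by \eqref{eq:cones}. The group $P$ is a finite $2$-group, because $\pi_1L$ and $\pi_3L$ are. It is cyclic, because $P/2$ embeds in $\pi_3(Y\wedge L)=\Z/2$.

The class $2i\nu\in\pi_3C\eta$ is killed by $2$, since $4i\nu=i\eta^3=0$. Its image in $P'$ is $F(i)\circ 2F(\nu)$, and this is non-zero. Indeed, the kernel of $F(i)$ on $\pi_3L$ is $F(\eta)\cdot\pi_2L$, which is killed by $2$, whereas $2F(\nu)$ is not killed by $2$, by \eqref{eq:nu}.

Thus the image of $2i\nu$ in the cyclic group $P$ is its unique element of order two, and $f_*$ does not kill it. So $f_*\colon P\to P'$ is injective, and hence bijective. It induces an isomorphism between the non-zero subgroups $P/2\subseteq\pi_3(Y\wedge L)$ and $P'/2\subseteq\pi_3(Y\wedge A)$, which settles the case $n=3$.
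\end{proof}

\section{The Quillen equivalence}\label{sec:quillenequivalence}

We return to the notation of Section \ref{sec:quillenfunctor}.

\begin{proposition}\label{prop:unit}
The unit $e\colon S^0_G\to R$ is a $v_1$-localisation.
\end{proposition}

\begin{proof}
Fix $H\leq G$. Then $A=\Phi^HR$ is a homotopy ring spectrum with unit $\Phi^He$. The exact functor
\[
F\colon\Ho(\Sp)\xrightarrow{\ \varepsilon^*\ }\Ho(\SpG)\xrightarrow{\ \FFF\ }\T\xrightarrow{\ \Phi^H\ }\Ho(\Sp)
\]
satisfies $F(S^0)\cong\Phi^H\varepsilon^*L\cong L$. By (E2), Lemma \ref{lem:adjoint}(ii) and Lemma \ref{lem:geometric}, there are natural isomorphisms
\[
\pi_0(Z\wedge A)\cong\pi_0\Phi^H(\varepsilon^*Z\wedge R)\cong\pi_0\Phi^HU\FFF(\varepsilon^*Z)\cong\pi_0F(Z).
\]
Proposition \ref{prop:maincalc} now shows that $\Phi^He$ is a $K$-localisation.

Consequently every $\Phi^H$ takes both of the maps
\[
L\xrightarrow{\ e\wedge L\ }R\wedge L\longleftarrow R
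\]
to isomorphisms. By (E2) they are isomorphisms themselves. They identify $e$ with $S^0_G\to L$, which is a $v_1$-localisation by Lemma \ref{lem:smashing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheo}]
By Lemma \ref{lem:adjoint}(ii), Proposition \ref{prop:unit} and Lemma \ref{lem:smashing}, the unit $Z\to U\FFF(Z)$ is a $v_1$-localisation for every $G$-spectrum $Z$. So $U\FFF$ inverts all $v_1$-local equivalences. Since $U$ reflects isomorphisms, $\FFF$ inverts them too. By the universal property of left Bousfield localisation \cite[Section 3.3]{Hir03}, the adjunction \eqref{eq:adjunction} is a $G$-$\Top_*$-Quillen adjunction
\[
-\wedge X\colon\LSpG\rightleftarrows\C:\Hom(X,-).
\]
Its derived unit is an isomorphism in $\Ho(\LSpG)$, and its derived right adjoint reflects isomorphisms. By the triangle identity, the derived counit is then an isomorphism as well. The adjunction is therefore a Quillen equivalence, and together with Proposition \ref{prop:spectral} it gives the required zig-zag.
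\end{proof}

\end{document}
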